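\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ssc}{\sigma_{sc}}

\begin{document}

\title{Semicircle law for dependent entries\\ by a first return argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semicircle law of Hochst\"attler, Kirsch and
Warzel for symmetric random matrices with approximately uncorrelated entries.
By cutting a closed walk at its first return, we show that the diagonal
entries of the powers of the matrix satisfy the Catalan recursion up to an
error which vanishes in probability. One elementary estimate controls the
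error. No theory of Eulerian graphs, no enumeration of trees and no separate
combinatorics for the variance is needed.
\end{abstract}

\section{Introduction}

Let $X_N=(X_N(i,j))_{1\le i,j\le N}$ be a real symmetric random matrix whose
entries have moments of all orders. We write $\lambda_1\le\dots\le\lambda_N$
for the eigenvalues of
\[
A_N=\frac{1}{\sqrt N}\,X_N
\]
and study the eigenvalue distribution measure
\[
\sigma_N=\frac1N\sum_{j=1}^N\delta_{\lambda_j}.
\]
When the entries on and above the diagonal are independent copies of one
centered variable of variance one, $\sigma_N$ tends to the semicircle
distribution $\ssc$, which has the density $\frac1{2\pi}\sqrt{4-x^2}$ on
$[-2,2]$. This goes back to Wigner \cite{Wigner}; see also \cite{Arnold},
\cite{Pastur} and \cite{AGZ}.

Independence has been relaxed in several directions, for instance in
\cite{SSB} and \cite{FL}. Hochst\"attler, Kirsch and Warzel \cite{HKW} allow
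all entries to be correlated. Their main assumption is that each entry which
occurs only once in a mixed moment contributes a factor $N^{-1/2}$ to a bound
on that moment. This covers matrices filled with Curie-Weiss spins at or above
the critical temperature. Their proof of the semicircle law has three
combinatorial parts: an inductive bound on the number of simple edges of an
Eulerian multigraph, a count of doubled planar trees, and a second moment
computation for pairs of circuits.

The theorem was extended to band matrices, and under further assumptions to
almost sure convergence, by Fleermann, Kirsch and Kriecherbauer \cite{FKK} and
by Catalano, Fleermann and Kirsch \cite{CFK}. The simplest earlier proof known
to us is the one contained in \cite{CFK}. There a direct bound on the number
of vertices takes the place of the induction over multigraphs. The walks are
then sorted by their edge multiplicities, the doubled trees are counted, and
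the fluctuations are estimated by distinguishing edge-disjoint from
overlapping walks.

The proof given here does not determine which walks contribute in the limit.
It asks only whether a walk makes its first return along the edge by which it
left. The walks which do so give a recursion. All other walks close a cycle
and are negligible. The recursion holds for the random variables themselves,
so it yields the value of the limit and convergence in probability together.
Moreover, since the starting point is fixed, two closed walks concatenate to a
single one, and an estimate for single walks suffices.

The ingredients have classical sources. Wigner \cite{Wigner} used a first
return decomposition to count the paths that remain after taking expectations.
Our identity \eqref{eq:return} is a power series form of the Schur complement
formula of the resolvent method (see \cite{Pastur} and
\cite[Section 2.4]{AGZ}). That method normally relies on the independence of a
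row from the complementary minor, which is not available here.
Lemma~\ref{lem:walks} serves as a substitute. It rests on the usual comparison
of the numbers of vertices and edges, which is also used in \cite{CFK}. For
independent entries, the convergence of the diagonal entries of $A_N^k$ was
proved by Duy \cite{Duy}, by counting trees and estimating a variance. Our
contribution is the combination of these ideas into an induction which makes
those two steps unnecessary.

Section~\ref{sec:result} states the theorem and Section~\ref{sec:proof}
contains the complete proof. Section~\ref{sec:CW}, which the proof does not
use, gives a short verification of the assumptions for the Curie-Weiss
ensembles.

\section{The semicircle law}\label{sec:result}

We write $[N]=\{1,\dots,N\}$. An \emph{edge} is an unordered pair $e=\{i,j\}$
with $i,j\in[N]$, where $i=j$ is allowed, and $X_N(e)=X_N(i,j)$. The following
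notion is that of \cite[Definition 4]{HKW}.

\begin{definition}\label{def:au}
The entries of $(X_N)$ are \emph{approximately uncorrelated} if for all
$\ell,m\ge0$ there is a constant $C_{\ell,m}$ such that
\begin{align}
\Big|\E\Big(\prod_{\nu=1}^{\ell}X_N(e_\nu)\prod_{\rho=1}^{m}X_N(f_\rho)\Big)\Big|
&\le C_{\ell,m}\,N^{-\ell/2},\label{eq:au1}\\
\E\Big(\prod_{\nu=1}^{\ell}X_N(e_\nu)^2\Big)&\to1\qquad(N\to\infty),
\label{eq:au2}
\end{align}
uniformly over all distinct edges $e_1,\dots,e_\ell$ and all edges
$f_1,\dots,f_m$ outside $\{e_1,\dots,e_\ell\}$. The $f_\rho$ need not be
distinct.
\end{definition}

In particular $\E X_N(e)^4\le C_{0,4}$. We abbreviate $\int f\,d\sigma$ by
$\sigma(f)$.

\begin{theorem}[{\cite[Theorem 5]{HKW}}]\label{th:main}
If the entries of $(X_N)$ are approximately uncorrelated, then for every
bounded continuous $f:\mathbb R\to\mathbb R$ and every $\varepsilon>0$
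\[
\mathbb P\big(|\sigma_N(f)-\ssc(f)|>\varepsilon\big)\to0 .
\]
\end{theorem}

\begin{remark}
We shall use \eqref{eq:au2} only for $\ell=1,2$. The uniformity in
\eqref{eq:au2} is implicit in \cite{HKW} and explicit in \cite{FKK,CFK}. It
cannot be dropped, as one sees by putting independent random signs at the
positions $i\le j\le\sqrt N$ and zeros in the rest of the upper triangle.
\end{remark}

\section{Proof of the semicircle law}\label{sec:proof}

Let $\mu_k=\ssc(x^k)$. The odd moments vanish and the even ones are the
Catalan numbers, so that (see \cite[Section 2.1.1]{AGZ})
\begin{equation}\label{eq:catalan}
\mu_0=1,\qquad \mu_k=\sum_{n=0}^{k-2}\mu_n\,\mu_{k-2-n}\quad(k\ge1),
\end{equation}
where the sum is empty for $k=1$.

From now on we drop the index $N$ from $X_N$ and $A_N$. For $I\subset[N]$ let
$A_I=(A(i,j))_{i,j\in I}$, and for $o\in I$ let
\[
G_k(I,o)=(A_I)^k(o,o).
\]
We write $\|Y\|_2=(\E Y^2)^{1/2}$. The theorem is a consequence of the
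following statement.

\begin{proposition}\label{prop:diag}
For all integers $k,r\ge0$,
\[
\max_{|I|\ge N-r}\ \max_{o\in I}\ \|G_k(I,o)-\mu_k\|_2\to0
\qquad(N\to\infty).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\sigma_N(x^k)=\frac1N\sum_oG_k([N],o)$, Proposition~\ref{prop:diag}
gives $\sigma_N(p)\to\ssc(p)$ in $L^2$ for every polynomial $p$. The rest is
the standard approximation argument. Given $\delta>0$, choose a polynomial $p$
with $|f-p|\le\delta$ on $[-4,4]$. For $n$ large enough, the polynomial
$q(x)=\delta+(x/3)^{2n}$ satisfies $|f-p|\le q$ on $\mathbb R$ and
$\ssc(q)\le2\delta$. Hence
\[
\E|\sigma_N(f)-\ssc(f)|\le\E\,\sigma_N(q)+\E|\sigma_N(p)-\ssc(p)|+\ssc(q).
\]
The right side tends to $2\ssc(q)\le4\delta$. As $\delta$ is arbitrary,
Markov's inequality gives the claim.
\end{proof}

A \emph{walk} of length $k$ is a sequence $w=(i_0,\dots,i_k)$ in $[N]$. Its
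\emph{weight} is
\[
A(w)=A(i_0,i_1)\,A(i_1,i_2)\cdots A(i_{k-1},i_k).
\]
Thus $G_k(I,o)$ is the total weight of the walks of length $k$ in $I$ from $o$
to $o$. We call a step \emph{fresh} if no earlier step uses the same edge. We
call a walk \emph{cyclic} if one of its fresh steps ends at a vertex visited
before, the starting point included. The only counting estimate we need is the
following.

\begin{lemma}\label{lem:walks}
For every $k$ there is a constant $D_k$ such that for all $N$ and $o\in[N]$
\[
\sum_{w}|\E A(w)|\le D_k,\qquad
\sum_{w\ \mathrm{cyclic}}|\E A(w)|\le\frac{D_k}{N},
\]
where $w$ runs over the walks of length $k$ starting at $o$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:diag}}

We use induction on $k$, for all $r$ at once. For $k=0$ we have $G_0=1=\mu_0$.
Let $k\ge1$ and fix $r$. For each $N>r+1$ choose a pair $(I,o)$ at which the
maximum is attained, and put $J=I\setminus\{o\}$.

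Take a walk of length $k$ in $I$ from $o$ to $o$, and consider the step by
which it first returns to $o$. If this step is fresh, the walk is cyclic. Let
$R$ be the total weight of the walks of this kind. If the step is not fresh,
it retraces the first step, since no other earlier step touches $o$. The walk
then consists of a step from $o$ to some $j\in J$, a walk of some length $n$
in $J$ from $j$ to $j$, the step back to $o$, and a walk of length $k-2-n$ in
$I$ from $o$ to $o$. Every such combination occurs exactly once. Therefore
\begin{equation}\label{eq:return}
G_k(I,o)=R+\sum_{n=0}^{k-2}Q_n\,G_{k-2-n}(I,o),
\end{equation}
where
\[
Q_n=\frac1N\sum_{j\in J}X(o,j)^2\,G_n(J,j).
\]

Each term $A(w)A(w')$ of $R^2$ is the weight of the concatenation of $w$ and
$w'$. This is a cyclic walk of length $2k$ starting at $o$, and it determines
the pair $(w,w')$. So Lemma~\ref{lem:walks} gives
\[
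\E R^2\le D_{2k}/N .
\]

Next, $Q_0=\frac1N\sum_{j\in J}X(o,j)^2$ satisfies $\E Q_0\to1$ and
$\E Q_0^2\to1$ by \eqref{eq:au2}, because the diagonal terms contribute at
most $C_{0,4}/N$ to $\E Q_0^2$. Thus $Q_0\to1$ in $L^2$. For $n\le k-2$, the
Cauchy-Schwarz inequality and the induction hypothesis, with $r+1$ in place of
$r$, give
\[
\E|Q_n-\mu_nQ_0|\le C_{0,4}^{1/2}\,\max_{j\in J}\|G_n(J,j)-\mu_n\|_2\to0 .
\]

So in \eqref{eq:return} we have $R\to0$ and $Q_n\to\mu_n$ in probability,
while $G_{k-2-n}(I,o)\to\mu_{k-2-n}$ by the induction hypothesis. By
\eqref{eq:catalan}, $G_k(I,o)\to\mu_k$ in probability. Finally, concatenating
four walks, we get $\E\,G_k(I,o)^4\le D_{4k}$ from Lemma~\ref{lem:walks}. A
sequence which is bounded in $L^4$ and converges in probability converges in
$L^2$. This completes the induction.\qed

\subsection{Proof of Lemma \ref{lem:walks}}

Suppose that $w$ uses $d$ distinct edges, $\ell$ of them exactly once. Then
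$k\ge\ell+2(d-\ell)$, that is, $(k+\ell)/2\ge d$. By \eqref{eq:au1},
\[
|\E A(w)|\le C_{\ell,k-\ell}\,N^{-(k+\ell)/2}\le C_{\ell,k-\ell}\,N^{-d}.
\]
Let $v$ be the number of vertices other than $o$ which $w$ visits. There are
$d$ fresh steps, and each of these $v$ vertices is first reached by one of
them. Hence $d\ge v$, and $d\ge v+1$ if $w$ is cyclic.

For given $v$ there are at most $(k+1)^kN^v$ walks. Indeed, each step leads
either to one of at most $k$ earlier positions or to a new vertex, and each
new vertex can be chosen in at most $N$ ways. Summing over $v=0,\dots,k$ gives
both bounds, with $D_k=(k+1)^{k+1}\max_{\ell\le k}C_{\ell,k-\ell}$.\qed

\medskip
The proof of Theorem~\ref{th:main} is now complete.

\begin{remark}
The same argument gives two further results.

(a) The numbers $G_k([N],o)$ are the moments of the spectral measure of $A_N$
at the $o$-th coordinate vector. So this measure also converges to $\ssc$
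weakly in probability, for any deterministic choice of $o=o_N$.

(b) Keep only a deterministic symmetric pattern of entries with exactly $b_N$
positions in each row, where $b_N\to\infty$, and normalize by $b_N^{-1/2}$.
Since $b_N\le N$, and a walk within the pattern has at most $b_N$ choices for
each new vertex, Lemma~\ref{lem:walks} holds with $D_k/b_N$ in place of
$D_k/N$. The sum $Q_n$ now has the prefactor $1/b_N$ and between $b_N-r-1$ and
$b_N$ terms, and the induction is otherwise unchanged. This recovers the
semicircle law in probability for periodic band matrices \cite{FKK,CFK}. We do
not treat the almost sure results of those papers.
\end{remark}

\section{The Curie-Weiss model}\label{sec:CW}

The Curie-Weiss law $\mathbb P_{\beta,M}$ gives $\xi\in\{-1,1\}^M$ a
probability proportional to $\exp\big(\frac{\beta}{2M}(\sum_i\xi_i)^2\big)$.
In the \emph{full} ensemble of \cite{HKW}, the entries $X_N(i,j)$ with
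$i\le j$ are distinct spins of one sample from $\mathbb P_{\beta,N^2}$. In the
\emph{diagonal} ensemble of \cite{FL}, each diagonal of the upper triangle is
filled with distinct spins of its own independent sample from
$\mathbb P_{\beta,N}$.

The next result is also from \cite{HKW}. As in that paper, the proof starts
from the Hubbard-Stratonovich transformation. An integration by parts,
familiar from Stein's method, then replaces the Laplace asymptotics.

\begin{proposition}
The full ensemble with $0\le\beta\le1$ and the diagonal ensemble with
$0\le\beta<1$ have approximately uncorrelated entries. Hence both obey the
semicircle law.
\end{proposition}

\begin{proof}
Condition \eqref{eq:au2} is trivial, and so is the case $\beta=0$. Let
$0<\beta\le1$. Up to a constant factor, $e^{\beta S^2/(2M)}$ equals
$\int e^{yS-My^2/(2\beta)}\,dy$. So we may generate the spins by drawing $y$
with density proportional to $e^{-My^2/(2\beta)}\cosh^My$, and then drawing
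independent spins with mean $t=\tanh y$. A product of spins in which $\ell$
given spins occur exactly once therefore has an expectation of modulus at most
$\E|t|^\ell$.

For even $n\ge0$, integration by parts in $y$ gives
\begin{equation}\label{eq:parts}
M\,\E\big((y/\beta-t)\,t^{n+1}\big)
=(n+1)\,\E\big(t^n(1-t^2)\big)\le(n+1)\,\E t^n .
\end{equation}
From $y=t+t^3/3+t^5/5+\cdots$ we get $(y/\beta-t)\,t\ge t^4/3$. Thus
$\E t^{n+4}\le3(n+1)M^{-1}\E t^n$, and by iteration
\[
\E|t|^\ell\le(\E t^{4\ell})^{1/4}=O(M^{-\ell/4}).
\]
With $M=N^2$ this is \eqref{eq:au1} for the full ensemble.

For $\beta<1$ we insert $(y/\beta-t)\,t\ge(1/\beta-1)\,t^2$ into
\eqref{eq:parts} instead, and obtain $\E|t|^\ell=O(M^{-\ell/2})$ in the same
way. Taking $M=N$ and multiplying over the independent diagonals that occur in
the product gives \eqref{eq:au1} for the diagonal ensemble.
\end{proof}

\end{document}
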